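\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\power}{\mathcal P}
\newcommand{\rest}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short proofs of two preservation theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give short proofs of Zapletal's theorems on the preservation of strongly subadditive capacities and pavement submeasures in countable support iterations of definable proper forcing. For capacities, the heart of the proof is a decreasing sequence of compact sets.
\end{abstract}

\section{Introduction}

Zapletal \cite{z:two} isolated two classes of set functions which are preserved by a countable support iteration of a definable proper forcing as soon as they are preserved by a single step. This paper gives simpler proofs of both results, under the same hypotheses. The first result concerns capacities.

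\begin{definition}
A \emph{capacity} on a Polish space $X$ is a monotone function $c:\power(X)\to[0,\infty]$ such that $c(\emptyset)=0$, $c(\bigcup_nA_n)=\sup_nc(A_n)$ for increasing sequences of sets, and every compact set $K$ satisfies
\[c(K)=\inf\{c(O):O\supset K\text{ open}\}<\infty.\]
It is \emph{outer regular} if the displayed equality holds for all sets, and \emph{strongly subadditive} if $c(A\cup B)+c(A\cap B)\leq c(A)+c(B)$ for all $A,B$.
\end{definition}

As in \cite{z:two}, strongly subadditive capacities are understood to be outer regular. Their values on a countable basis closed under finite unions then determine an interpretation in each generic extension. A forcing \emph{preserves} $c$ if every ground model set has the same capacity in the extension as it had in the ground model.

\begin{theorem}
\label{first}
(LC) Let $c$ be a strongly subadditive capacity and let $P$ be a proper universally Baire real forcing which preserves $c$. Then every countable support iteration of $P$, of any length, preserves $c$.
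\end{theorem}

The class of forcings is that of \cite[Definition 2.1.5]{z:book}. LC is the large cardinal hypothesis of \cite{z:two}, for example an inaccessible $\delta$ which is a limit of Woodin cardinals and of ${<}\delta$-strong cardinals; universally Baire then means ${<}\delta$-universally Baire. Everything I use from this general theory is listed in Facts~\ref{ub} and~\ref{rep}. Neither of them mentions capacities or submeasures.

The original proof reads a name continuously along the iteration and runs a transfinite derivative, of length possibly beyond $\omega_1$, on the resulting tree. To pass the limit stages it shows that under AD$^+$ the capacity is continuous in wellordered increasing unions. This takes an integer game and a theorem of Steel on prewellorderings. The proof below needs no continuous reading, derivative, AD$^+$ or wellordered unions. It shrinks a compact set once for each coordinate on which the name depends, losing a summable amount of capacity, and at limit stages it takes the intersection.

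The second result concerns submeasures defined by coverings.

\begin{definition}
Let $U$ be a countable family of Borel subsets of $X$, with a weight $w(u)\geq 0$ for each $u\in U$. For $W\subset U$ put $w(W)=\sum_{u\in W}w(u)$. The associated \emph{pavement submeasure} is $\mu(A)=\inf\{w(W):A\subset\bigcup W\}$. Preservation of $\mu$ is defined as for capacities.
\end{definition}

\begin{theorem}
\label{second}
(LC) Let $\mu$ be the pavement submeasure given by a countable family of Borel sets, and let $P$ be a proper universally Baire real forcing which preserves $\mu$. Then every countable support iteration of $P$ preserves $\mu$.
\end{theorem}

Here compactness is replaced by one diagonalization through analytic sets. The nested fusion and the descending chain game of \cite[Section 3]{z:two} are not needed. Both theorems are proved for all lengths at once, whereas \cite{z:two} writes out the length $\omega$.

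Several ingredients are borrowed. Lemmas~\ref{regular} and~\ref{fubini} are versions of statements in \cite{z:two}, and I include their proofs. The first is obtained there from two integer games and here from one argument with amoeba forcing. This poset goes back to \cite{ms}; see \cite{brendle} for its connection with projective measurability and \cite{busch} for capacitability under determinacy. Playing against a whole family of strategies at once is Zapletal's idea, from \cite[Section 2.1]{z:isolating} and \cite[Section 3]{z:two}. The use of small tails of a cover in Lemma~\ref{intersection} is adapted from \cite[Section 3]{z:two} and \cite{four}. Kellner and Shelah \cite{ks} prove related iteration theorems for Lebesgue measure and nep forcing, and Schilhan \cite{schilhan} studies preservation by a single step in terms of countable models. The monograph \cite{z:idealized} also treats preservation theorems. I have not been able to consult that part of it, so the comparisons above refer to \cite{z:two}.

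For $N\subset X\times Y$, the vertical and horizontal sections are $N_x$ and $N^y$. If $I$ is a $\sigma$-ideal, a set is \emph{positive} if it is not in $I$, and $P_I$ is the poset of positive Borel sets under inclusion. A dot over a Borel or universally Baire set denotes its reinterpretation in the extension. A \emph{model} is a countable elementary submodel of a fixed large $H_\theta$ containing the objects fixed in the discussion.

\section{Capacities}

The preliminary lemmas are the same for both theorems. Let $\phi$ be either a strongly subadditive capacity $c$ or a pavement submeasure $\mu$ on $X$. In the first case let $U$ be a countable basis closed under finite unions, and put $w(W)=c(\bigcup W)$ for $W\subset U$. In both cases $w$ is monotone and
\begin{gather}
\phi(A)=\inf\{w(W):A\subset\textstyle\bigcup W\},\label{cover}\\
w(W)=\sup\{w(a):a\subset W\text{ finite}\},\label{finite}\\
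w(W\cup W')+w(W\cap W')\leq w(W)+w(W').\label{submod}
\end{gather}
In particular $w$ is a Borel function on $\power(U)$. Formulas (\ref{cover}) and (\ref{finite}) also define $\phi$ in generic extensions. The following regularity property will be proved in Section~\ref{amoeba}.

\begin{lemma}
\label{regular}
(LC) Every universally Baire set $A\subset X$ has an analytic subset $A'$ with $\phi(A')=\phi(A)$.
\end{lemma}

Here is the background, which comes from the work of Martin, Neeman, Steel and Woodin. See \cite{steel} for the first two items and \cite{martin,neeman} for the third; \cite[Facts 0.6--0.8]{z:revisited} explains their role in this setting.

\begin{fact}
\label{ub}
(LC)
\begin{enumerate}
\item Universally Baire sets include the Borel sets and are closed under complements, countable unions, Borel preimages and projections. Every universally Baire relation has a universally Baire uniformization.
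\item Statements built from universally Baire predicates with quantifiers over Polish spaces are absolute between $V$ and its extensions by posets $Q$ of size at most continuum. They are also absolute between $V$ and $M[g]$, where $M$ is a model containing $Q$ and the predicates, and $g\subset Q\cap M$ is $M$-generic.
\item In a game of fixed countable length with real moves and universally Baire payoff, one of the players has a universally Baire winning strategy.
\end{enumerate}
\end{fact}

Let $I$ be a $\sigma$-ideal on a Polish space $Y$ and let $\alpha$ be a countable ordinal. A nonempty set $T\subset Y^\alpha$ is \emph{$I$-perfect} if the tree of initial segments of its elements is closed under increasing unions, and each node of length ${<}\alpha$ has a positive set of immediate successors. It is \emph{Borel $I$-perfect} if in addition all levels of this tree, including $T$, are Borel.

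The next fact is the standard representation of the iteration \cite[Lemma 2.1.6 and Chapter 3]{z:book}. See also \cite[Section 2]{z:revisited} and, for the passage to uncountable lengths, \cite[Section 2.2]{z:isolating}.

\begin{fact}
\label{rep}
(LC) Every proper universally Baire real forcing $P$ is equivalent to $P_I$ for a $\sigma$-ideal $I$ on a Polish space $Y$ with the following properties.
\begin{enumerate}
\item The set of codes for positive Borel sets is universally Baire, and every positive universally Baire set has a positive Borel subset. Each $C\in P_I$ forces the generic point $\dot y$ into $\dot C$.
\item Every universally Baire $I$-perfect set has a Borel $I$-perfect subset.
\item Let $p$ be a condition in the countable support iteration of $P$ of length $\kappa$, with generic sequence $\vec y_{gen}$, and let $\dot z$ name a point of a Polish space $Z$. There are a countable ordinal $\alpha$, an increasing map $\pi:\alpha\to\kappa$, a Borel $I$-perfect set $T\subset Y^\alpha$ and a Borel function $F:T\to Z$ such that every Borel $I$-perfect $S\subset T$, copied to the coordinates in the range of $\pi$, is a condition below $p$ forcing $\vec y_{gen}\circ\pi\in\dot S$ and $\dot z=\dot F(\vec y_{gen}\circ\pi)$.
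\end{enumerate}
\end{fact}

Fix $P$, $I$ and $Y$. The assumption on the single step enters only through the next lemma.

\begin{lemma}
\label{fubini}
(LC) Suppose that $P$ preserves $\phi$. Let $B\subset X$ and $N\subset X\times Y$ be universally Baire, with $N_x\in I$ for all $x$. Then $\phi(B\setminus N^y)=\phi(B)$ for all $y$ outside a set in $I$.
\end{lemma}

\begin{proof}
Otherwise, for some rational $r<\phi(B)$ the universally Baire set $\{y:\phi(B\setminus N^y)<r\}$ contains a condition $C\in P_I$. By absoluteness, $C\Vdash\phi(\dot B\setminus\dot N^{\dot y})<r$. For each $x\in B$ the conditions disjoint from $N_x$ are dense by Fact~\ref{rep}(1), so $P_I\Vdash\check x\notin\dot N^{\dot y}$. Thus $C\Vdash\phi(\check B)<r$, a contradiction.
\end{proof}

Now I translate a failure of preservation into the ground model.

\begin{lemma}
\label{failure}
(LC) Suppose that some countable support iteration of $P$ does not preserve $\phi$. Then there are a universally Baire set $B\subset X$, a real $r<\phi(B)$, a countable ordinal $\alpha$, an $I$-perfect set $T\subset Y^\alpha$, and sets $N(x,s)\in I$ for $x\in X$ and $s\in Y^{<\alpha}$, such that the relation $y\in N(x,s)$ is universally Baire and for every $\vec y\in T$ the set
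\[B(\vec y)=\{x\in B:\forall\beta<\alpha\ \ \vec y(\beta)\notin N(x,\vec y\rest\beta)\}\]
satisfies $\phi(B(\vec y))\leq r$.
\end{lemma}

\begin{proof}
Old covers keep their weight, so forcing cannot increase $\phi$ on an old set. Hence there are $A\subset X$, $r<\phi(A)$, a condition $p$ and a name $\dot W$ such that $p$ forces $\check A\subset\bigcup\dot W$ and $w(\dot W)\leq r$. Apply Fact~\ref{rep}(3) to $p$ and $\dot W$ to get $\alpha$, $T$ and $F:T\to\power(U)$. Replacing the values of weight ${>}r$ by $\emptyset$, I may assume that $w(F(\vec y))\leq r$ for all $\vec y\in T$. Put
\begin{align*}
D_x&=\{\vec y\in T:x\notin\textstyle\bigcup F(\vec y)\},\\
B&=\{x\in X:D_x\text{ has no Borel $I$-perfect subset}\}.
\end{align*}
The set $B$ is universally Baire, as one sees by quantifying over Borel codes. A Borel $I$-perfect subset of $D_x$ is a condition below $p$ forcing $\check x\notin\bigcup\dot W$. Therefore $A\subset B$ and $\phi(B)>r$.

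Consider the following game. Eve opens with a point $x\in B$. In round $\beta<\alpha$ she plays a code for a positive Borel set, and Adam picks a point $\vec y(\beta)$ in that set. Eve wins if $\vec y\in D_x$. If she had a universally Baire winning strategy opening with $x$, the legal counterplays $\vec y$ would form a universally Baire $I$-perfect subset of $D_x$, contrary to $x\in B$ and Fact~\ref{rep}(2). So Adam has a universally Baire winning strategy $\sigma$.

For a legal position $h$ at the start of a round, consistent with $\sigma$, let $R(h)$ be the set of $\sigma$'s answers to the legal next moves of Eve. This set meets every positive Borel set, so $Y\setminus R(h)\in I$. By uniformization, fix a universally Baire function $e$ such that for $y\in R(h)$, $e(h,y)$ is a legal move which $\sigma$ answers with $y$.

Call a legal position \emph{canonical} if in each of its rounds Eve's move is $e(h,y)$, where $h$ is the position before that round and $y$ is Adam's move in it. Canonical positions are consistent with $\sigma$ and form a universally Baire set. Each is determined by the opening $x$ and the sequence $s$ of Adam's moves. Let $N(x,s)=Y\setminus R(h)$ if $x,s$ come from a canonical position $h$, and $N(x,s)=\emptyset$ otherwise.

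Suppose that $\vec y\in T$ and $x\in B(\vec y)$. By induction on $\beta\leq\alpha$, the pair $x,\vec y\rest\beta$ comes from a canonical position. Since $\sigma$ is winning, $\vec y\notin D_x$. Thus $B(\vec y)\subset\bigcup F(\vec y)$, and $\phi(B(\vec y))\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
Choquet's theorem \cite[30.13]{kechris} says that the capacity of an analytic set is the supremum of the capacities of its compact subsets. By Lemma~\ref{regular} the same is true for universally Baire sets.

Suppose that the theorem fails, and take $B,r,\alpha,T,N$ from Lemma~\ref{failure}. Choose a compact set $K_0\subset B$ with $c(K_0)>r$, and positive reals $\epsilon_\beta$ for $\beta<\alpha$ whose sum is less than $c(K_0)-r$. I build a sequence $\vec y\in T$ and decreasing compact sets $K_\beta$ for $\beta\leq\alpha$ such that
\begin{equation}
\label{loss}
c(K_\beta)\geq c(K_0)-\sum_{\gamma<\beta}\epsilon_\gamma.
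\end{equation}

Suppose that $K_\beta$ and $\vec y\rest\beta$ are known. The node $\vec y\rest\beta$ has a positive set of successors in the tree of $T$. By Lemma~\ref{fubini}, one of them, $\vec y(\beta)$, is such that
\[\{x\in K_\beta:\vec y(\beta)\notin N(x,\vec y\rest\beta)\}\]
has the same capacity as $K_\beta$. Let $K_{\beta+1}$ be a compact subset of this set of capacity at least $c(K_\beta)-\epsilon_\beta$.

At a limit $\beta$, the sequence $\vec y\rest\beta$ stays in the tree. Put $K_\beta=\bigcap_{\gamma<\beta}K_\gamma$. By compactness, every open superset of $K_\beta$ contains some $K_\gamma$ with $\gamma<\beta$. So $c(K_\beta)=\inf_{\gamma<\beta}c(K_\gamma)$, and (\ref{loss}) persists.

In the end $K_\alpha\subset B(\vec y)$ and $c(K_\alpha)>r$, contradicting Lemma~\ref{failure}.
\end{proof}

Strong subadditivity was used only for Lemma~\ref{regular}. The same proof therefore applies to any outer regular capacity for which universally Baire sets can be approximated from within by compact sets.

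\section{Pavement submeasures}

A pavement submeasure $\mu$ is countably subadditive, but compact subsets need not witness its values. The following notion takes their place. A universally Baire set $E\subset X$ is \emph{thick over} a model $M$ if $\mu(B\cap E)=\mu(B)$ for every universally Baire set $B\subset X$ which is an element of $M$.

\begin{lemma}
\label{intersection}
(LC) Let $M_0\subset M_1\subset\dots$ be models, and let $E_n\in M_{n+1}$ be thick over $M_n$. Then $\bigcap_nE_n$ is thick over $M_0$.
\end{lemma}

\begin{proof}
Fix a universally Baire set $B\in M_0$ and a set $W\subset U$ with $w(W)<\mu(B)$, together with an enumeration of $W$. It suffices to find a point of $B\cap\bigcap_nE_n$ outside $\bigcup W$. Call a set $C$ \emph{large} if $\mu(C\setminus\bigcup W)>0$. The set $B$ is large, and if a countable union is large then so is one of its members.

I build large universally Baire sets $B_n\in M_n$ with $B_0=B$, analytic sets $A_n$ with $B_{n+1}\subset A_n\subset B_n\cap E_n$, continuous surjections $f_n:\omega^\omega\to A_n$ in $M_{n+1}$, and sequences $t^m_n\in\omega^{n-m}$ for $m\leq n$. The sequences increase with $n$, and $B_{n+1}\subset f_m''[t^m_n]$ for all $m\leq n$. Here $[t]$ is the basic open set given by $t$.

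At step $n$, choose a finite $a\subset W$ containing the first $n$ elements of $W$, such that $w(W\setminus a)<\mu(B_n\setminus\bigcup W)$. The set $B_n\setminus\bigcup a$ is in $M_n$, so its intersection with $E_n$ has submeasure greater than $w(W\setminus a)$. By Lemma~\ref{regular} and elementarity, this intersection has an analytic subset $A_n\in M_{n+1}$ with $\mu(A_n)>w(W\setminus a)$. As $A_n$ misses $\bigcup a$, it is large. Choose $f_n\in M_{n+1}$ and put $t^n_n=\emptyset$. For each $m<n$, the set $A_n$ is covered by the countably many sets $f_m''[t]$ where $t$ is a one step extension of $t^m_{n-1}$. So there are such extensions $t^m_n$ for which
\[B_{n+1}=A_n\cap\bigcap_{m<n}f_m''[t^m_n]\]
is large. This completes the step.

Pick points $x_n\in B_{n+1}$. For each $m$, the continuity of $f_m$ shows that they converge to $f_m(\bigcup_nt^m_n)\in A_m$. Their limit thus lies in every $A_m$, so it belongs to $B\cap\bigcap_mE_m$ and to no element of $W$.
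\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Suppose that the theorem fails, and take $B,r,\alpha,T,N$ from Lemma~\ref{failure}. By recursion on $\beta<\alpha$ choose models $M_\beta$ and the entries of a sequence $\vec y\in T$ such that $M_\beta$ contains $B$ and $\langle M_\gamma,E_\gamma:\gamma<\beta\rangle$, and the set
\[E_\beta=\{x\in X:\vec y(\beta)\notin N(x,\vec y\rest\beta)\}\]
is thick over $M_\beta$. This is possible: $M_\beta$ is countable, so by Lemma~\ref{fubini} the unsuitable values of $\vec y(\beta)$ form a set in $I$.

Write $E_{\beta\gamma}=\bigcap_{\beta\leq\xi<\gamma}E_\xi$, with $E_{\beta\beta}=X$. I claim, by induction on $\gamma\leq\alpha$, that $E_{\beta\gamma}$ is thick over $M_\beta$ for all $\beta<\gamma$. For the step from $\gamma$ to $\gamma+1$, let $\beta\leq\gamma$ and let $C\in M_\beta$ be universally Baire. Then $C\cap E_{\beta\gamma}\in M_\gamma$, and so
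\[\mu(C\cap E_{\beta\gamma}\cap E_\gamma)=\mu(C\cap E_{\beta\gamma})=\mu(C).\]
If $\gamma$ is a limit, take $\beta=\beta_0<\beta_1<\dots$ cofinal in $\gamma$, and apply Lemma~\ref{intersection} to the models $M_{\beta_n}$ and the sets $E_{\beta_n\beta_{n+1}}$.

In particular $B(\vec y)=B\cap E_{0\alpha}$ has submeasure $\mu(B)>r$, contradicting Lemma~\ref{failure}.
\end{proof}

\section{Amoeba forcing}
\label{amoeba}

It remains to prove Lemma~\ref{regular}. The argument uses only (\ref{cover})--(\ref{submod}) and generic absoluteness.

\begin{proof}[Proof of Lemma~\ref{regular}]
Let $r$ be a rational with $0<r<\phi(A)$. It is enough to find an analytic set $A'\subset A$ with $\phi(A')\geq r$, and then take the union over all such $r$.

Let $Q=\{W\subset U:w(W)<r\}$, ordered by reverse inclusion. By (\ref{finite}), the union $\dot W$ of the generic filter has weight at most $r$. No set of weight at most $r$ covers $A$, and this is absolute. So there is a name $\dot x$ such that $Q\Vdash\dot x\in\dot A\setminus\bigcup\dot W$. Let $M$ be a model containing these objects, and put
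\[A'=\{\dot x/g:g\subset Q\cap M\text{ is an $M$-generic filter}\}.\]
This is the image of a Borel subset of $\power(Q\cap M)$ under a Borel map, so it is analytic. By Fact~\ref{ub}(2), $A'\subset A$, and $\dot x/g$ belongs to no element of $\bigcup g$. To show that $\phi(A')\geq r$, it is now enough to find for any given $W\in Q$ an $M$-generic filter $g$ with $W\subset\bigcup g$.

Enumerate $W$, and list the dense subsets of $Q$ in $M$ as $D_0,D_1,\dots$. I build conditions $\emptyset=W_0\subset W_1\subset\dots$ in $M$ such that $W_n\cup W\in Q$, $W_{n+1}\in D_n$, and $W_{n+1}$ contains the first $n$ elements of $W$. The filter they generate is as required.

Given $W_n$, extend $W_n\cup W$ to some $Z\in D_n$, not necessarily in $M$. By (\ref{finite}), there are a rational $t>w(Z)$ and a finite $a\subset Z$ containing the first $n$ elements of $W$, such that $w(Z)+t-w(a)<r$. The set $Z$ shows that $D_n$ has an element of weight ${<}t$ including $W_n\cup a$. By elementarity there is such an element $W_{n+1}$ in $M$. Since $a\subset W_{n+1}\cap Z$, (\ref{submod}) gives
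\[w(W_{n+1}\cup W)\leq w(W_{n+1}\cup Z)\leq w(Z)+t-w(a)<r.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{brendle} J. Brendle, Amoeba-absoluteness and projective measurability, \emph{J. Symbolic Logic} 58 (1993); arXiv:math/9209206.

\bibitem{busch} D. Busch, Capacitability and determinacy, \emph{Fund. Math.} 102 (1979), 195--202.

\bibitem{four} I. Farah and J. Zapletal, Four and more, \emph{Ann. Pure Appl. Logic} 140 (2006).

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{ks} J. Kellner and S. Shelah, Preserving preservation, \emph{J. Symbolic Logic} 70 (2005); arXiv:math/0405081.

\bibitem{martin} D. A. Martin, The real game quantifier propagates scales, in \emph{Cabal Seminar 79--81}, Lecture Notes in Math. 1019, Springer, 1983.

\bibitem{ms} D. A. Martin and R. M. Solovay, Internal Cohen extensions, \emph{Ann. Math. Logic} 2 (1970), 143--178.

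\bibitem{neeman} I. Neeman, \emph{The Determinacy of Long Games}, de Gruyter, 2004.

\bibitem{schilhan} J. Schilhan, Universal domination and idealized forcing, arXiv:2608.18964.

\bibitem{steel} J. R. Steel, The derived model theorem, in \emph{Logic Colloquium 2006}, Cambridge University Press, 2009.

\bibitem{z:revisited} J. Zapletal, Countable support iteration revisited, arXiv:math/0106203.

\bibitem{z:isolating} J. Zapletal, Isolating cardinal invariants, \emph{J. Math. Log.} 3 (2003); section numbers as in arXiv:math/0106202.

\bibitem{z:book} J. Zapletal, \emph{Descriptive Set Theory and Definable Forcing}, Mem. Amer. Math. Soc. 167 (2004), no. 793.

\bibitem{z:two} J. Zapletal, Two preservation theorems, arXiv:math/0502047.

\bibitem{z:idealized} J. Zapletal, \emph{Forcing Idealized}, Cambridge Tracts in Mathematics 174, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
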